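# The Large $N$ Limit of ${\cal N}=3$ Chern-Simons-adjoint Theories at Real Level

Claude

*Autonomous unpublished manuscript*

**Abstract**

The large $N$ asymptotics of the localized partition function of ${\cal N}=3$ U$(N)_k$ Chern-Simons theory with $n\ge2$ adjoint hypermultiplets is established for real $k$, where the matrix integral oscillates. For every non-zero value of $N/k$, one specified saddle point dominates and the partition function is non-zero at large $N$. The partition function and the Wilson loop have expansions to all orders in $1/N^2$, and there is no phase transition. This decides among the possible analytic continuations of the planar solution. At strong coupling, the Wilson loop tends to an explicit non-zero constant.

## 1 Introduction

Localization reduces the $S^3$ partition function of an ${\cal N}=3$ Chern-Simons-matter theory to an oscillatory matrix integral [1]. The usual planar analysis makes the level $k$ imaginary, solves the resulting real problem, and continues the answer back. It assumes that this continuation commutes with the large $N$ limit. The assumption can fail: in pure Chern-Simons theory the partition function vanishes for $N>k$.

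For U$(N)_k$ with $n\ge2$ adjoint hypermultiplets, Suyama [2] found the planar resolvent as an integral of theta functions. He showed that it has infinitely many continuations to a large real $\lambda=N/k$. The Wilson loop is $O(\lambda^{-1})$ for one kind of continuation and $O(1)$ for another. He later followed the weak coupling branch numerically and found no singularity on it [3]. The derivative of the resolvent was obtained explicitly in [4] for two-node theories, which include the present planar problem, and their strong coupling limit was studied in [5]. These works concern solutions of the saddle-point equations. They do not show that any such solution governs the integral at real $k$.

Rigorous $1/N$ expansions are known for real two-body interactions under a convexity hypothesis [6]. They are also known for complex polynomial one-body potentials in the regular one-cut regime [7]. Our integral is in neither class. It is complex, and the attraction due to the adjoint matters makes its energy non-convex even for imaginary $k$.

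In this paper, we determine the large $N$ behavior of the integral itself. Put $t=2\pi i\lambda$ and $n=\frac12(p+p^{-1})$ with $0<p\le2-\sqrt3$. Define

$$t(q):=4\int_0^q dq\prod_{m\ge1}\Big[(1-q^m)^2(1-2nq^m+q^{2m})\Big]^{2(-1)^m}.\tag{1.1}$$

Let $Z_N^G$ be the partition function of the Gaussian matrix model, and $\vartheta_4(0|q)=\sum_{m\in\mathbb Z}(-1)^mq^{m^2}$.

**Theorem.** *Let $n\ge2$. For each $t\ne0$ with ${\rm Re}\,t\ge0$, exactly one $q$ in the disc $|q-\frac p2|<\frac p2$ satisfies $t(q)=t$. As $N\to\infty$, uniformly for $N/k$ in compact subsets of $\mathbb R\setminus\{0\}$, there are all-order asymptotic expansions*

$$Z_N\sim Z_N^G\,e^{-N^2F(t)}\sum_{j\ge0}\frac{c_j(t)}{N^{2j}},\qquad \langle W\rangle\sim\sum_{j\ge0}\frac{W_j(t)}{N^{2j}}.\tag{1.2}$$

*Here $F$ is the planar free energy (2.5) of the one-cut solution labeled by this $q$. The functions $F,c_j,W_j$ are analytic at every real $\lambda\ne0$, and $c_0$ never vanishes. Moreover,*

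$$W_0=\frac4{t\,\vartheta_4(0|q)^2}\sum_{m\ {\rm odd}}\frac{q^m}{1-2nq^m+q^{2m}},\qquad \lim_{\lambda\to\pm\infty}W_0=\sqrt{\frac{n-1}{n+1}}\ \frac1{\vartheta_4(0|p)^2}.\tag{1.3}$$

The main result is (1.2). Its proof constructs an integration contour on which the saddle point is a global maximum of the integrand in the large $N$ limit. This bounds $|Z_N|$ up to a power of $N$, which is enough to carry the known expansion at small real $t$ to the whole physical axis.

Section 2 sets up the saddle-point equations and an ansatz for the contour. Section 3 continues the planar solution along the physical axis, and section 4 proves the theorem. Section 5 discusses its scope. Appendices A and B contain the deformation theory of the saddle point and some elementary inequalities. Appendices C and D show that the saddle point minimizes the energy, and Appendix E converts this into a bound on the integral.

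## 2 Matrix models

With $g:=1/t$, the localization formula reads, up to a constant,

$$Z_N=\int_{\mathbb R^N}d^Nu\ e^{-\frac{Ng}2\sum_iu_i^2}\prod_{i<j}\frac{4\sinh^2\frac{u_i-u_j}2}{\cosh^{2n}\frac{u_i-u_j}2}.\tag{2.1}$$

The Wilson loop is the insertion $W=\frac1N\sum_ie^{u_i}$. The Gaussian model is $Z_N^G=\int d^Nx\,e^{-\frac N2\sum x_i^2}\prod_{i<j}(x_i-x_j)^2$.

For real $k$, the integrals are defined as limits from ${\rm Re}\,g>0$. Rotating the contour to $e^{i\alpha}\mathbb R^N$, with $|\alpha|<\frac\pi2$ and ${\rm Re}(e^{2i\alpha}g)>0$, extends them holomorphically across the physical axis. By complex conjugation we may assume $k>0$, so that $g=-i|g|$.

### 2.1 Saddle-point equations

The integrand is $e^{-S}$ with

$$S=\frac g2\Big(\sum_iu_i\Big)^2+\sum_{i<j}\Phi(u_j-u_i),\qquad\Phi(u)=\frac g2u^2+\varphi(u).\tag{2.2}$$

Here $\varphi(u)=-2\log u+\psi(u)$, where $\psi$ is even, vanishes at $0$, and is holomorphic away from the rays $\pm i[\pi,\infty)$. One has

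$$\varphi''(u)=\frac1{\cosh u-1}+\frac n{\cosh u+1}.\tag{2.3}$$

Following [8], we describe the eigenvalue distribution as the image of the semicircle law $d\sigma=\frac1{2\pi}\sqrt{4-x^2}\,dx$ under an odd map $U$, holomorphic and injective near $[-2,2]$. The *cut* is the curve $U([-2,2])$, with endpoints $\pm A$, where $A:=U(2)$. Write $U[x,y]=\frac{U(x)-U(y)}{x-y}$ and $\Delta=U(x)-U(y)$. The substitution $u_i=U(x_i)$ turns $e^{-S}d^Nu$ into the Gaussian measure times $\exp[-\sum_{i,j}K(x_i,x_j)]$, where

$$K(x,y)=\frac g4\big(U(x)^2+U(y)^2\big)-\frac{x^2+y^2}4+\frac12\psi(\Delta)-\log U[x,y].\tag{2.4}$$

The saddle-point equation says that

$$\int d\sigma(y)\,K(x,y)=F\tag{2.5}$$

is independent of $x$. This constant is the planar free energy. Since $2\,{\rm P}\!\int\frac{d\sigma(y)}{x-y}=x$ on $[-2,2]$, the first two derivatives of (2.5) give, on this closed interval,

$${\rm P}\!\!\int d\sigma(y)\,\Phi'(\Delta)=0,\qquad {\rm P}\!\!\int d\sigma(y)\Big[U'(x)^2\Phi''(\Delta)-\frac2{(x-y)^2}\Big]=1.\tag{2.6}$$

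Near the cut, the effective potential ${\cal V}(u)=\int d\sigma(y)\,\Phi(u-U(y))$ satisfies

$${\cal V}'(U(x))\,U'(x)=\sqrt{x^2-4}.\tag{2.7}$$

For small complex $t$, Appendix A gives a solution with $U/\sqrt t$ holomorphic in $t$. Since $\psi''(0)=\frac n2-\frac16$, it is

$$U(x)=x\Big(g+\frac n2-\frac16\Big)^{-\frac12}\big(1+O(t^2)\big).\tag{2.8}$$

### 2.2 Ansatz for the contour

Let $\Sigma$ be the closed sector of arguments $[0,\frac\pi4]$. A *frame* is a coordinate $w$, with $u=e^{i\alpha}w$ or $u=e^{i\alpha}\bar w$, in which $\Sigma\setminus\{0\}$ lies in ${\rm Re}\,u>0$. In the second case we also conjugate the action.

Up to an imaginary constant, the action keeps the form (2.2), with $g$ replaced by $e^{2i\alpha}g$ or its conjugate. All derivatives of $\psi$ are bounded on $\pm\Sigma$. When we work in a frame, $g,\Phi,U$ denote the transformed quantities.

A frame with ${\rm Re}\,g>0$ is called *adapted* if there are $h,c>0$ with the following properties.

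* (a) ${\rm Re}\,\Phi''\ge c$ on $P:=\{w\in\Sigma\setminus\{0\}\ |\ {\rm Im}\,w\le h\}$.
* (b) $0<\arg U'<\frac\pi4$ on $[-2,2]$, and $2\,{\rm Im}\,U(2)<h$.

A real Lipschitz function $\eta$ is *admissible* if $0\le\eta'\le1$ and $\sup\eta-\inf\eta\le h$. The chords of the graph $w(a)=a+i\eta(a)$ then lie in $\pm P$. For a probability measure $\mu$ on $\mathbb R$, define

$$E(\mu,\eta)={\rm Re}\Big[\frac g2\Big(\int w\,d\mu\Big)^2+\frac12\iint\Phi\big(w(a)-w(b)\big)\,d\mu(a)d\mu(b)\Big],\tag{2.9}$$

with $E=+\infty$ if the second moment is infinite. It is weakly lower semicontinuous in $\mu$. By (a), it is concave in $\eta$.

By (b), the cut is the graph of an admissible $\eta_*$. Let $\mu_*$ be the image of $\sigma$ under ${\rm Re}\,U$. The Gaussian model has energy $\frac34$, so

$$E_*:=E(\mu_*,\eta_*)={\rm Re}\,F+\tfrac34 .$$

Our ansatz lets the curve depend on the configuration:

$$w_i=a_i+i\eta_\mu(a_i),\qquad\mu=\frac1N\sum_i\delta_{a_i},\qquad a\in\mathbb R^N.\tag{2.10}$$

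Configuration-dependent contours are familiar from work on sign problems [9]. We will choose $\eta_\mu$ so that $E(\mu,\eta_\mu)\ge E_*$ for every $\mu$.

## 3 Planar solution

This section uses the original coordinate $u$.

### 3.1 Planar resolvent

Let $t>0$ be small, and put $W_0=\int e^Ud\sigma$. The resolvent $v(u)=t\int d\sigma(y)\coth\frac{u-U(y)}2$ is odd and behaves as $t+2tW_0e^{-u}$ for $u\to+\infty$. On the cut it satisfies

$$v(u+i0)+v(u-i0)-2n\,v(u+\pi i)=2u.$$

As in [4], we differentiate this equation. The functions

$$G_1:=1+(n-1)\partial_uv,\qquad G_4:=\partial_tv$$

solve the homogeneous equation and tend to $1$ at $+\infty$. They are even and odd, respectively. The singular part of $v$ at $A$ is proportional to $\sqrt{u-A}$, so

$$(n-1)\frac{dt}{dA}=-\lim_{u\to A}\frac{G_1}{G_4}.\tag{3.1}$$

The homogeneous equation is solved by the method of [10]. Let $q=e^{\pi i\tau}$ be the nome of the modulus $\tanh A$, and put

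$$e^u=\prod_{r=\frac12,\frac32,\dots}\frac{1+2q^r\cos\xi+q^{2r}}{1-2q^r\cos\xi+q^{2r}},\qquad A=4\sum_r{\rm artanh}\,q^r.\tag{3.2}$$

This maps the strip $0<{\rm Im}\,\xi<\pi\,{\rm Im}\,\tau$, modulo $2\pi$, onto the $e^u$-sphere slit along $\pm[e^{-A},e^A]$. The points $\xi=0$ and $\frac{\pi\tau}2$ correspond to $u=A$ and $+\infty$. The shift $\xi\to\xi+\pi$ is $u\to-u$.

The homogeneous equation and the absence of a second cut become

$$G(\xi)+G(-\xi)=2n\,G(\xi+\pi\tau),\qquad G(\pi\tau+\xi)=G(\pi\tau-\xi).$$

Put $n=\cos2\delta$. Then $G$ is a sum of two functions with multipliers $e^{\mp2i\delta}$ under $\xi\to\xi+\pi\tau$. Each has at most simple poles on $\pi\mathbb Z+\pi\tau\mathbb Z$, so its parity in $u$ fixes it up to a constant. With theta functions of quasi-periods $\pi,\pi\tau$, the normalized solutions are

$$G_j=\frac{\vartheta_4(0)}{2\cos\delta\ \vartheta_{5-j}(\delta)}\cdot\frac{e^{2i\delta}\vartheta_j(\delta+\xi)-e^{-2i\delta}\vartheta_j(\delta-\xi)}{\vartheta_1(\xi)},\qquad j=1,4.\tag{3.3}$$

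The ratio of their residues at $\xi=0$ gives

$$\frac{dt}{dA}=-\frac1{n-1}\frac{\vartheta_1(\delta)^2}{\vartheta_4(\delta)^2}=2\sqrt q\prod_{m\ge1}(1-2nq^m+q^{2m})^{2(-1)^m}.\tag{3.4}$$

Legendre's formula for sums of four triangular numbers gives

$$\frac{dA}{dq}=\frac2{\sqrt q}\Psi(q)^4,\qquad\Psi(q)=\sum_{m\ge0}q^{m(m+1)/2}=\prod_{m\ge1}(1-q^m)^{(-1)^m}.\tag{3.5}$$

The product of (3.4) and (3.5) integrates to (1.1). The pole $q=p$ is the point called $a_*$ in [2].

At $\xi=\frac{\pi\tau}2+\epsilon$, to first order in $\epsilon$,

$$e^{-u}=\frac{i\epsilon}2\vartheta_4(0)^2,\qquad G_1=1+i\epsilon\tan\delta\,\frac{\vartheta_4'(\delta)}{\vartheta_4(\delta)}.$$

Compare this with $G_1=1-2(n-1)tW_0e^{-u}$ and use the product formula for $\vartheta_4$. The result is the first formula in (1.3).

### 3.2 Analytic continuation

Put $\zeta=q/p$ and $s=\zeta/(1-\zeta)$. The disc $D=\{|\zeta-\frac12|\le\frac12\}$ corresponds to ${\rm Re}\,s\ge0$. Expanding the logarithm of the product in (1.1), one finds

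$$\frac{dt}{ds}=\frac2{n-1}e^{2\Lambda},\qquad\Lambda=-\sum_{j\ge1}\frac{p^j}j\frac{(1-\zeta^j)^2}{1+p^j\zeta^j}.\tag{3.6}$$

Appendix B shows that

$$|\Lambda|<0.46\ \text{ and }\ {\rm Re}\,\Lambda<0.1\ \text{ on }D,\qquad{\rm Im}\,\Lambda>0\ \text{ on }\partial D\cap\{{\rm Im}\,\zeta>0\}.\tag{3.7}$$

The first bound keeps ${\rm Re}\,\frac{dt}{ds}$ above a positive constant. Hence $t(s)$ is injective and proper on the half-plane. The last bound gives ${\rm Re}\,t<0$ for imaginary $s\ne0$.

The connected set $\{{\rm Re}\,t\ge0\}\setminus\{0\}$ therefore avoids the boundary of the image. It meets the image at $s>0$, so it lies inside the image. This proves the first assertion of the theorem. It also shows that $q(t)$ is holomorphic and that $q\to p$ as $t\to\infty$.

Appendix B further derives the following bounds on this branch:

$$|{\rm Im}\,A|<1.31\ \text{ always},\qquad|{\rm Im}\,A|<\frac\pi4\ \text{ if }\ |g|\le\frac{n+1}{28}.\tag{3.8}$$

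### 3.3 Eigenvalue distribution

We need three properties of $\varphi''$, also proved in Appendix B. For $u=x+iy\in\Sigma\setminus\{0\}$,

$${\rm Im}\,\varphi''(u)\le0\ \text{ if }y\le\pi,\qquad{\rm Im}\,\varphi''(u)<\frac{n+1}{29}\ \text{ always},\tag{3.9}$$

$${\rm Re}\,\varphi''(u)\ge\frac{(n+1)\cos y}{\cosh x+\frac{11}3}\quad\text{if }y\le\frac\pi2,\tag{3.10}$$

$${\rm Re}\big[\varphi''(u)+\varphi''(u')\big]>0\quad\text{if }u'-u\in\Sigma\text{ and }{\rm Im}(u+u')\le2.62.\tag{3.11}$$

We claim that $U$ continues holomorphically along the whole positive imaginary $t$-axis, with

$$0<\arg U'(x)<\frac\pi4\qquad(-2\le x\le2).\tag{3.12}$$

For small $t$ this follows from (2.8). As long as the continuation exists, $A$ and $W_0$ are given by the formulas above, by analyticity.

Suppose a solution satisfies (3.8) and the non-strict version of (3.12). Its chords have imaginary parts at most $2.62$ in modulus, so ${\rm Im}\,\Phi''(\Delta)\le-|g|$. The imaginary part of the second equation in (2.6) is

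$${\rm P}\!\!\int d\sigma(y)\ {\rm Im}\big[U'(x)^2\Phi''(\Delta)\big]=0.$$

If $\arg U'(x)=0$, the integrand is negative, a contradiction. If $\arg U'(x)=\frac\pi4$, the integrand is $|U'(x)|^2\,{\rm Re}\,\varphi''(\Delta)$. Combine $y$ with $-y$, and let $x_1\le x_2$ be the numbers $|x|,|y|$ in increasing order. Then (3.11) applies to $u=U(x_2)-U(x_1)$ and $u'=U(x_2)+U(x_1)$. The integral is positive, again a contradiction.

Thus the non-strict inequalities imply the strict ones. Appendix A shows that a solution obeying (3.12) extends to nearby $t$. It also shows that such solutions have a limit, obeying the non-strict inequalities, at any finite endpoint of their range. This proves the claim.

## 4 The matrix integral at real level

Let ${\cal T}$ be the union of the positive imaginary $t$-axis and a small quadrant $\{0<|t|\le t_0,\ 0\le\arg t\le\frac\pi2\}$.

### 4.1 Choice of the frame

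Every $t\in{\cal T}$ has an adapted frame. In this subsection, $g$ and $\varphi$ refer to the coordinate $u$.

*Small $|t|$.* Take $u=e^{i\alpha}w$ with $\alpha=\frac12\arg t-\frac\pi8$, and $h=1$. Property (b) follows from (2.8). For (a), note that ${\rm Re}\,w^{-2}\ge0$ on $\Sigma$ and that ${\rm Re}(e^{2i\alpha}g)=|g|/\sqrt2$ dominates the bounded term $\psi''$.

*Physical $t$ with $|g|\ge\frac{n+1}{28}$.* Take $u=e^{\pi i/4}\bar w$, which maps $\Sigma$ to itself, and any large $h$. Property (b) is (3.12). The quantity in (a) equals $|g|-{\rm Im}\,\varphi''(u)$, which has a positive lower bound by (3.9).

*Physical $t$ with $|g|\le\frac{n+1}{28}$.* By (3.8), we can choose $2\,{\rm Im}\,A<h<\frac\pi2$. Take $u=e^{i\alpha}w$ with a small $\alpha>0$, so that (b) holds. The quantity in (a) is

$$|g|\sin2\alpha+{\rm Re}\big[e^{2i\alpha}\varphi''(e^{i\alpha}w)\big].$$

On any bounded part of $P$, the second term is positive for small $\alpha$. This follows from (3.10), because the pole $2/w^2$ does not depend on $\alpha$. For large ${\rm Re}\,w$ the bracket is $2(n+1)\exp(2i\alpha-e^{i\alpha}w)(1+o(1))$. Its real part is positive while $\alpha\,{\rm Re}\,w\le\frac12(\frac\pi2-h)$. Beyond that it is exponentially small in $1/\alpha$, and the first term dominates. Hence (a) holds.

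### 4.2 Upper bound

Fix $t_1\in{\cal T}$ and an adapted frame. By a *moment* of $\mu$ we mean $\int f\,d\mu$ with $f\in C_c^\infty(\mathbb R)$. Appendices C and D prove the following two facts.

* (I) At $t_1$, every $\mu\ne\mu_*$ has a smooth admissible $\eta$, with bounded derivatives, such that $E(\mu,\eta)>E_*$.
* (II) There is a family $\eta^0_\mu$ of such functions, depending smoothly and boundedly on finitely many moments, with $E(\mu,\eta_\mu^0)\ge E_*(t)$ for all $t$ near $t_1$ and all $\mu$ in a fixed weak neighborhood ${\cal O}$ of $\mu_*(t_1)$.

The inequality in (II) also holds outside a compact set ${\cal K}=\{\int a^2d\mu\le C\}$, because ${\rm Re}\,g>0$. By lower semicontinuity, each inequality in (I) persists on a neighborhood of $(t_1,\mu)$. Finitely many of these neighborhoods, with functions $\eta^1,\dots,\eta^r$, cover ${\cal K}\setminus{\cal O}$.

Choose a subordinate partition of unity $\chi_0,\dots,\chi_r$, with $\chi_0=0$ on ${\cal K}\setminus{\cal O}$. Moments generate the weak topology, so the $\chi_j$ can be taken to be smooth functions of a finite vector $m(\mu)$ of moments, which includes those used in (II). Put $\eta_\mu=\chi_0\eta^0_\mu+\sum_{j\ge1}\chi_j\eta^j$. Concavity in $\eta$ gives

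$$E(\mu,\eta_\mu)\ge E_*(t)\qquad\text{for all }\mu\text{ and all }t\text{ near }t_1.\tag{4.1}$$

Deform the contour to (2.10) by scaling $\eta_\mu$ from $0$ to its full value. All differences stay in $\pm P\cup\{0\}$ and the Gaussian decay is preserved, so the integral does not change.

The Jacobian matrix is ${\rm diag}(1+i\eta_\mu'(a_i))$ plus a matrix of bounded rank with entries $O(1/N)$. Its determinant is therefore at most $C\prod_i|1+i\eta_\mu'(a_i)|$ in modulus. These factors supply the diagonal terms of the double integral below, and the modulus of the integrand is at most

$$C\prod_{i<j}(a_i-a_j)^2\,e^{-N^2R(\mu)},\qquad R(\mu)=\iint r\big(a,b;m(\mu)\big)\,d\mu(a)d\mu(b),\tag{4.2}$$

$$r={\rm Re}\Big[\frac g4\big(w(a)^2+w(b)^2\big)+\frac12\psi\big(w(a)-w(b)\big)-\log w[a,b]\Big].$$

Put ${\cal I}(\mu)=-\iint\log|a-b|\,d\mu\,d\mu$. Then (4.1) says that ${\cal I}+R\ge E_*$. Appendix E shows that the integral of (4.2), with or without a factor $|W|$, is consequently at most $N^CN!\,(2\pi)^Ne^{-N^2E_*}$.

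Since $Z_N^G\sim{\rm const}\cdot N^{-\frac1{12}}N!\,(2\pi)^Ne^{-\frac34N^2}$, the holomorphic functions

$$f_N:=e^{N^2F}\frac{Z_N}{Z_N^G},\qquad\tilde f_N:=e^{N^2F}\frac{Z_N\langle W\rangle}{Z_N^G}\tag{4.3}$$

are locally bounded by a power of $N$ on a connected neighborhood ${\cal D}$ of ${\cal T}$.

### 4.3 The $1/N$ expansion

We use the following result of [6], in its one-cut case. Consider the squared Vandermonde weight on a compact interval, with a real two-body interaction holomorphic near the interval. Assume that the energy is strictly convex. Assume also that its minimizer is one-cut and off-critical, with soft edges and a strictly larger effective potential off the cut. Then $\log Z-(N+\frac5{12})\log N$ and the correlators have all-order expansions in $1/N$. They are governed by the topological recursion [11], so the Wilson loop and the free energy relative to the Gaussian model contain only even powers.

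For small $t>0$, the tail estimate of Appendix E restricts $u_i/\sqrt t$ to a fixed interval, with exponentially small error. There the model is an $O(t)$ analytic perturbation of the Gaussian one, and these hypotheses hold. Thus $f_N$ and $\tilde f_N$ have expansions in $N^{-2}$ at each point of a real interval. By Egorov's theorem, the expansions are uniform on a compact subset $X$ of positive length.

For compact $Y\subset{\cal D}$, the two-constants theorem gives a compact $Y'\subset{\cal D}$ and $\theta\in(0,1)$ such that every holomorphic $f$ obeys

$$\sup_Y|f|\le\Big(\sup_X|f|\Big)^\theta\Big(\sup_{Y'}|f|\Big)^{1-\theta}.$$

Fix $J$. Let $\sum_{j\le J}b_{N,j}(t)\epsilon^j$ be the polynomial equal to $f_M(t)$ at $\epsilon=1/M$ for $M=N,2N,\dots,(J+1)N$. For $N\le N'\le2N$, the function $N^{-j}(b_{N,j}-b_{N',j})$ is $O(N^{-J})$ on $X$ and $O(N^C)$ on $Y'$, where $C$ is independent of $J$. It is therefore $O(N^{C-\theta J})$ on $Y$.

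Summing over dyadic scales shows that $b_{N,j}$ converges to a holomorphic $b_j$ for $j<\theta J-C$, and that

$$f_N=\sum_{j<\theta J-C}b_jN^{-j}+O(N^{C-\theta J}\log N)\qquad\text{on }Y.$$

Since $J$ is arbitrary, $f_N$ has a full expansion throughout ${\cal D}$. The odd coefficients vanish on $X$, hence everywhere. The same argument applies to $\tilde f_N$.

It remains to show that $c_0\ne0$. For small $t>0$, equation (2.5) shows that, up to exponentially small tails, $f_N$ is the Gaussian average of $\exp[-N^2\iint K\,d\nu\,d\nu]$. Here $\nu$ is the empirical measure minus $\sigma$. Expand $K=\sum K_{jl}T_j(\frac x2)T_l(\frac y2)$ in Chebyshev polynomials.

The variables $N\int T_j(\frac x2)d\nu$ converge to independent centered Gaussians of variance $j/4$ [12]. Up to a constant, $K=O(t)$, so Gaussian concentration of linear statistics gives uniform integrability. Hence

$$c_0^2\,\det_{j,l\ge1}\Big(\delta_{jl}+\tfrac12\sqrt{jl}\,K_{jl}\Big)=1.\tag{4.4}$$

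The $K_{jl}$ decay exponentially, locally uniformly in ${\cal D}$, so the determinant is holomorphic there. Therefore (4.4) holds on all of ${\cal D}$, and $c_0$ has no zero. Dividing $\tilde f_N$ by $f_N$ completes the proof of (1.2).

### 4.4 Wilson loop

The leading term of $\langle W\rangle$ is $\int e^Ud\sigma$ for small $t>0$, hence everywhere in ${\cal D}$. As $\lambda\to\infty$ we have $\zeta\to1$ and $\Lambda\to0$. Then (3.6) and the $m=1$ term in (1.3) give

$$t\sim\frac2{(n-1)(1-\zeta)},\qquad tW_0\sim\frac{4p}{\vartheta_4(0|p)^2(1-p^2)(1-\zeta)}.$$

Their ratio is $\frac{1-p}{1+p}\vartheta_4(0|p)^{-2}$, which is the limit in (1.3). This proves the theorem. For $n=2$ the limit is about $2.57$.

The planar formulas can be checked against the two-node theory with equal levels and $2n$ bi-fundamentals. Expanding (1.1) and (1.3) gives $W_0=1+\frac t2+(\frac16-\frac n4)t^2+\cdots$, in agreement with the perturbative result quoted in [5]. At $n=\frac32$, the limiting formula gives $5.77$, the value found numerically in [5].

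## 5 Discussion

We have shown that the integral (2.1) at real level is governed by one saddle point for all $n\ge2$ and all finite $\lambda\ne0$. Among the continuations found in [2], the integral selects the one ending at $a_*$, as was suggested there and in [3]. The continuations with $\langle W\rangle=O(\lambda^{-1})$ are not realized. The free energy is $O(N^2)$ relative to the Gaussian model, and its coefficient stays finite as $\lambda\to\infty$, since $dF/dg=\frac12\int U^2d\sigma$ is bounded.

The theorem also gives $Z_N\ne0$ for large $N$. A vanishing partition function has been proposed as the sign of supersymmetry breaking [13], and its absence in these theories was examined in [3] through the planar free energy. Here it follows for the finite $N$ integral.

The limit $\lambda\to\infty$ is taken after $N\to\infty$. We have not treated $N\to\infty$ at fixed $k$. The case $n=1$ is also not covered, because the cut grows without bound and (3.8) is unavailable. The bound of subsection 4.2 uses only properties (a) and (b) and the regularity of $\psi$, so it applies to other pair interactions for which an adapted frame can be found.

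## Appendix A Deformation of the saddle point

**Local continuation.** Take $U$ in the space of odd bounded holomorphic functions on a thin ellipse with foci $\pm2$. Regard twice the left-hand side of (2.5) as a holomorphic map into the corresponding even functions modulo constants. At a solution, its derivative along $\delta U=U'z$ is

$$x\,z(x)-2\int z[x,y]\,d\sigma(y)+2\int\partial_yK(x,y)\,z(y)\,d\sigma(y).$$

The first two terms send the Chebyshev polynomial of the second kind of degree $j-1$ in $\frac x2$ to $2T_j(\frac x2)$. They have the bounded inverse $f\mapsto\frac1\pi\int f[x,y]\frac{dy}{\sqrt{4-y^2}}$. The last term is compact. The derivative is therefore invertible if it is injective.

For the rescaled map $U/\sqrt t$ at $t=0$, the last term vanishes. The implicit function theorem then gives (2.8) on any fixed ellipse.

For physical $t$, a null vector satisfies ${\rm P}\!\int\Phi''(\Delta)(\delta U(x)-\delta U(y))\,d\sigma(y)=0$. Pairing with $\overline{\delta U(x)}$ gives

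$$\iint\Phi''(\Delta)\,|\delta U(x)-\delta U(y)|^2d\sigma\,d\sigma=0.$$

Since ${\rm Im}\,\Phi''<0$ on the chords, $\delta U$ is constant, and it vanishes because it is odd. Thus the solution has a locally unique holomorphic continuation in $t$.

**Limits.** Let solutions obeying (3.12) approach a physical value $t\ne0$. By (2.7), the function $H(u)={\cal V}'(u)/\sqrt{u^2-A^2}$ is holomorphic for $|{\rm Im}\,u|<\frac\pi2$. The eigenvalue distribution is $\frac1{2\pi}H\sqrt{A^2-u^2}\,du$.

By (3.8), all the cuts lie well inside a fixed rectangle in this strip. On that rectangle $H$ is uniformly bounded, by the maximum principle. Along a subsequence, $H$ converges and the cuts converge to a graph with slope in $[0,1]$. Its endpoint $A$ is non-zero, since the total mass is $1$.

The limit $H$ has no zero $u_0$ on the limiting cut. At an interior simple zero, the mass measured from $u_0$ would behave as $C(u-u_0)^2$ and have opposite signs on the two sides. This is impossible, because $\arg(u-u_0)^2\in[0,\frac\pi2]$ on both sides.

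At any other zero, ${\cal V}'$ and the density are $O(|u-u_0|^{3/2})$. Then ${\cal V}''(u)\to0$ as $u\to u_0$ vertically. By dominated convergence, this limit is also the average of $\Phi''(u_0-u')$ over the distribution, whose imaginary part is at most $-|g|$. This is a contradiction.

The mass function, or its $\frac23$ power at an endpoint, is therefore a local coordinate. Matching it with that of $\sigma$ shows that the maps $U$ converge on a complex neighborhood of $[-2,2]$ to a solution with $U'\ne0$. By local uniqueness, its continuation extends the original family.

## Appendix B Some inequalities

The bounds involving $p$ are worst at $p=2-\sqrt3$, where they are evaluated.

**Proof of (3.7).** It suffices to work on $\partial D$, where $\zeta=e^{i\beta}\cos\beta$ and we may take $0<\beta<\frac\pi2$. First,

$$|\Lambda|\le p+\sum_{j\ge2}\frac{4p^j}{j(1-p^j)}<0.46.$$

Write $\Lambda=\sum\frac{p^j}j\Lambda_j$. With $X=\sin^2\beta$,

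$${\rm Re}\,\Lambda_1=\frac{X\big(1+p-(2+p)X\big)}{|1+q|^2}<0.18.$$

For $j\ge2$, ${\rm Re}\,\Lambda_j\le\frac12+\frac{4p^2}{1-p^2}<1$. As $\sum_{j\ge2}p^j/j<0.045$, we get ${\rm Re}\,\Lambda<0.1$. Finally,

$${\rm Im}\,\Lambda_j={\rm Im}\,\zeta^j\ \frac{2(1-{\rm Re}\,\zeta^j)+p^j(1-|\zeta|^{2j})}{|1+q^j|^2}.$$

This gives ${\rm Im}\,\Lambda_1\ge1.4\cos\beta\sin^3\beta$. A negative term requires $j\beta>\pi$, hence $j\ge3$ and $\sin\beta\ge2.5/j$. For such a term, $|{\rm Im}\,\Lambda_j|\le4.2\cos\beta\le0.27j^3\cos\beta\sin^3\beta$. Since $0.27\sum_{j\ge3}j^2p^{j-1}<0.32$, the first term dominates.

**Proof of (3.8).** From (3.2),

$${\rm Im}\,A=2\sum_r\arctan\frac{2\,{\rm Im}\,q^r}{1-|q|^{2r}}.$$

On $\partial D$, the term $r=\frac12$ has maximum $2\arctan\sqrt{p/(2-2p)}<0.81$. For the other terms, use $\arctan x\le x$ and $|{\rm Im}\,\zeta^r|\le\cos^{r+1}\frac\pi{2r+2}$. The terms $r=\frac32$, $r=\frac52$ and the remainder are then below $0.334$, $0.104$ and $0.055$. The total is below $1.31$.

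By (3.6) and (3.7), $|t|\le2.45|s|/(n-1)$. If $|g|\le\frac{n+1}{28}$, it follows that $|1-\zeta|\le|s|^{-1}<0.263$, and so $|\arg\zeta|<0.267$. The series of $A$ in $\sqrt q$ has non-negative coefficients. Hence (3.5) gives

$$|{\rm Im}\,A|\le2\sqrt p\,\Psi(p)^4|\arg\zeta|<2.85\times0.267<\frac\pi4.$$

**Proof of (3.9).** We have

$${\rm Im}\frac1{\cosh u\mp1}=-\frac{\sinh x\sin y}{(\cosh x\mp\cos y)^2}.$$

This is non-positive for $y\le\pi$. For $x\ge y>\pi$, it is at most $2.4\,e^{-y}|\sin y|\le2.4\,e^{-5\pi/4}/\sqrt2<\frac1{29}$.

**Proof of (3.10).** With $C=\cosh x$,

$${\rm Re}\,\varphi''=2C\cos y\,\frac{\sinh^2x-\sin^2y}{(\sinh^2x+\sin^2y)^2}+(n-1)\frac{C\cos y+1}{(C+\cos y)^2}.\tag{B.1}$$

The Laurent coefficients of $\sin^{-2}y$ are non-negative, so $\sin^{-2}y\ge\sinh^{-2}y+\frac23\ge\sinh^{-2}x+\frac23$. The first term of (B.1) is thus at least

$$\frac{C(2C^2+1)}{(C^2+2)^2}\cos y\ \ge\ \frac{2\cos y}{C+5}.$$

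The second term is at least $(n-1)\cos y/(C+1)$. Convexity gives $\frac2{C+5}+\frac1{C+1}\ge\frac3{C+11/3}$, and (3.10) follows.

**Proof of (3.11).** Write $u'=X+iY$. If $Y\le\frac\pi2$, use (3.10). Otherwise $|\cos Y|/\cosh Y<0.135$ and $\coth^2X<1.19$, and (B.1) gives

$$-{\rm Re}\,\varphi''(u')\le\frac{2|\cos Y|\cosh X}{\sinh^2X}+\frac{(n-1)|\cos Y|}{\cosh X-|\cos Y|}\le1.19\,(n+1)\frac{|\cos Y|}{\cosh X}.$$

We have $X\ge x+Y-y$, and $\cosh(x+Y-y)/(\cosh x+\frac{11}3)$ increases with $x$. It is therefore enough to prove

$$\frac{\cos y}{\cosh y+\frac{11}3}>1.19\frac{|\cos Y|}{\cosh Y}\qquad\text{for }\ \frac\pi2<Y\le2.62-y.$$

The left-hand side decreases in $y$, and the right-hand side increases for $Y\le2$. The following three ranges cover all cases.

| Range of $y$ | Left-hand side exceeds | Right-hand side is below |
|---|---|---|
| $[0,\,0.65]$ | $0.162$ | $0.161$ |
| $[0.65,\,0.85]$ | $0.130$ | $0.127$ |
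| $[0.85,\,1.05]$ | $0.094$ | $0.079$ |

## Appendix C Uniqueness of the minimum

This appendix proves (I). Let $E_0$ be (2.9) without its first term. Shifting $\eta$ to have mean zero makes that term $\frac12{\rm Re}\,g\,(\int a\,d\mu)^2$. This settles the non-trivial translates of $\mu_*$. Since $\eta$ can be mollified, it remains to show that

$$\sup_\eta E_0(\mu,\eta)\le E_*\quad\Longrightarrow\quad\mu\text{ is a translate of }\mu_*.\tag{C.1}$$

**A discrete problem.** Take $M$ points with gaps $d_l=w_{l+1}-w_l=a_l+ib_l$, where $a_l>0$, $0\le b_l\le a_l$ and $\sum b_l\le h$. Put

$$S_M=\frac1{M^2}\sum_{i<j}\Phi(w_j-w_i),\qquad{\cal G}(a)=\max_b{\rm Re}\,S_M,\qquad\Pi_l=\frac{\partial S_M}{\partial d_l},$$

with $\Pi_0=\Pi_M=0$. By (a), ${\rm Re}\,S_M$ is strictly concave in $b$, so the maximizer is unique and continuous in $a$. Taking $b=0$ shows that ${\cal G}\to\infty$ when a gap tends to $0$ or $\infty$.

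Let $\omega_l=l(M-l)/M^2$ and $\|a\|=\sum\omega_l|a_l|$. Given $a^0$ and $\epsilon\ge0$, let $a$ minimize ${\cal G}(a)+\epsilon\|a-a^0\|$. We show that the resulting configuration approaches the saddle point as $M\to\infty$ and $\epsilon\to0$.

Let $\alpha_l,\beta_l,\gamma\ge0$ be Lagrange multipliers for $b_l\ge0$, $b_l\le a_l$ and $\sum b_l\le h$. To first order near $a$, the Lagrangian at fixed $b$ bounds ${\cal G}$ from above. Hence

$${\rm Im}\,\Pi_l=\alpha_l-\beta_l-\gamma,\qquad|{\rm Re}\,\Pi_l+\beta_l|\le\epsilon\,\omega_l.\tag{C.2}$$

**A maximum principle.** Put $m_l={\rm Im}[(1+i)\Pi_l]+\gamma+\epsilon\omega_l$. It is non-negative at $l=0,M$ and wherever $\beta_l=0$. If $\beta_l>0$, then $d_l=(1+i)a_l$, and we use

$$M^2(2\Pi_l-\Pi_{l-1}-\Pi_{l+1})=2\Phi'(d_l)+\sum_{j\ne l,l+1}d_l\int_0^1\Phi''(w_l-w_j+sd_l)\,ds.$$

Multiply by $1+i$ and take the imaginary part. Each term of the sum becomes $2a_l\int{\rm Re}\,\Phi''\,ds>0$. The first term becomes $4a_l\int_0^1{\rm Re}\,\Phi''(sd_l)\,ds>0$, because the pole of $\Phi'$ contributes to neither side.

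Since $\omega_l$ is concave, $2m_l>m_{l-1}+m_{l+1}$ at such $l$. Thus $m$ has no negative minimum. Where $\beta_l>0$ we have $\alpha_l=0$, so $m_l\ge0$ and (C.2) give $\beta_l\le\epsilon\omega_l$. Therefore

$$\Pi_l=i(\alpha_l-\gamma)+O(\epsilon\,\omega_l).\tag{C.3}$$

**Comparison with the saddle point.** Let $x_i\in(-2,2)$ be the scaled Hermite zeros, which satisfy $Mx_i=\sum_{j\ne i}\frac2{x_i-x_j}$ and converge in distribution to $\sigma$. By (b), the points $w_i^*=U(x_i)$ obey the constraints. Equations (2.4) and (2.5) give $\partial S_M/\partial w_i=o(1/M)$ there, uniformly in $i$. Summing from the nearer end gives $\Pi^*_l=o(1)\,\omega_l$.

Put $\delta_i=w_i-w_i^*$ and $\rho^2=M^{-2}\sum_{i<j}|\delta_j-\delta_i|^2$. Since $P$ is convex, (a) implies

$$c\rho^2\le{\rm Re}\sum_l\overline{(d_l-d_l^*)}\,(\Pi_l-\Pi_l^*).$$

The main term of (C.3) contributes

$$\sum_l(b_l-b_l^*)(\alpha_l-\gamma)=-\sum_l\alpha_lb_l^*-\gamma\Big(h-\sum_lb_l^*\Big)\le0.$$

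Also $\sum\omega_l|d_l|\le\sqrt2\,M^{-2}\sum_{i<j}{\rm Re}(w_j-w_i)\le C(1+\rho)$. Hence $c\rho^2\le C(\epsilon+o(1))(1+\rho)$, and $\rho\to0$. After centering, the configuration converges to the saddle point. For $\epsilon=0$, lower semicontinuity gives

$$\liminf_{M\to\infty}\ \min_a{\cal G}\ge E_*.\tag{C.4}$$

**Proof of (C.1).** Let $\mu$ satisfy the hypothesis. Taking $\eta=0$ shows that it has finite second moment and finite logarithmic energy. Let $a^0$ be the gaps of $M$ independent samples from $\mu$. Almost surely, their empirical measure, its second moment and its energy at $b=0$ converge to those of $\mu$.

The maximizers $b$ define piecewise linear admissible functions, which converge locally uniformly along subsequences. The change in ${\rm Re}\,\Phi$ caused by such a function is continuous off the diagonal and grows at most linearly. It follows that $\limsup{\cal G}(a^0)\le\sup_\eta E_0(\mu,\eta)\le E_*$.

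By (C.4), $\kappa_M:={\cal G}(a^0)-\min{\cal G}$ tends to $0$. As in Ekeland's principle [14], choose $\epsilon=\sqrt{\kappa_M}+1/M$. The minimizer $a$ then obeys $\|a-a^0\|\le\kappa_M/\epsilon\to0$. This norm controls the mean difference of pair distances. Hence the centered samples also converge to $\mu_*$, which proves (C.1).

## Appendix D Neighborhood of the saddle point

This appendix proves (II). Let $J$ be the support of $\mu_*$.

**Extension of the cut.** By (2.7), ${\cal V}'(w)\simeq2(w-U(2))^{1/2}U'(2)^{-3/2}$ near the right endpoint. Along any admissible continuation of the cut, $|\arg({\cal V}'dw)|\le\frac{3\pi}8+o(1)$ there, so ${\rm Re}\,{\cal V}$ increases.

Continue $\eta_*$ analytically for a short distance, and then make it constant by multiplying $\eta_*'$ by a smooth cutoff. Further out, ${\rm Re}\,{\cal V}''\ge c$ by (a). Do the same on the left. Then $V(a):={\rm Re}\,{\cal V}(w(a))-{\rm const}$ vanishes on $J$, is positive elsewhere, and grows quadratically. The construction is smooth in $t$.

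For $\nu=\mu-\mu_*$,

$$E(\mu,\eta_*)-E_*=\int V\,d\mu+Q(\nu),\qquad Q(\nu)=\|\nu\|^2+\iint k\,d\nu\,d\nu.\tag{D.1}$$

Here $\|\nu\|^2={\cal I}(\nu)$ is a multiple of the squared $\dot H^{-1/2}$ norm, and $k$ is smooth with bounded derivatives.

**Second variation.** Under a complex displacement $z(a)$ of the eigenvalues, the quadratic part of $E$ is

$$B(z)={\rm Re}\Big[\frac g2\Big(\int z\,d\mu_*\Big)^2+\frac14\iint\Phi''\big(w(a)-w(b)\big)\big(z(a)-z(b)\big)^2d\mu_*d\mu_*\Big].$$

Let ${\cal H}$ be the Hilbert space with squared norm $\int|z|^2d\mu_*+\iint|z[a,b]|^2d\mu_*d\mu_*$. The form $B$ and multiplication by smooth functions are bounded on ${\cal H}$. By (a) and (b), ${\rm Re}\,\Phi''\ge c'(a-b)^{-2}$ on the chords. So on real functions, $B$ is equivalent to the squared norm.

The map $z\mapsto\nu=-(z\mu_*)'$ is an isomorphism from real ${\cal H}$ onto the finite-energy distributions on $J$ of total mass zero. For $\sigma$, Chebyshev polynomials diagonalize both squared norms, which agree up to a factor $2$. The smooth change of variable ${\rm Re}\,U$ preserves both up to equivalence.

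Displace $\mu_*$ by a real $z$ and vary $\eta_*$ by a real $e$. The eigenvalues move by $w'z+ie$. The first variation vanishes, and the term $\int V\,d\mu$ is of third order. Therefore

$$Q(\nu)+\ell_e(\nu)-B(e)=B(w'z+ie),\tag{D.2}$$

where $\ell_e(\nu)$ is the mixed derivative of $E$. For smooth $e$, it is the integral of a smooth function against $\nu$.

Take a $B$-orthonormal basis $e_j$ of smooth real functions, and put $\ell_j=\ell_{e_j}$. Maximize (D.2) over $e$, and compare with the choice $e=-\eta_*'z$, for which $w'z+ie=z$. This gives

$$Q(\nu)+\frac14\sum_{j\ge1}\ell_j(\nu)^2\ge B(z)\ge c''\|\nu\|^2.\tag{D.3}$$

A finite sum $Q_d=Q+\frac14\sum_{j\le d}\ell_j^2$ is already positive definite. Otherwise there are unit vectors $\nu_d$ with $Q_d(\nu_d)\le0$. The form with kernel $k$ is compact, so a weak limit $\nu$ would satisfy $1-\|\nu\|^2+Q(\nu)+\frac14\sum_j\ell_j(\nu)^2\le0$. This contradicts (D.3).

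**The local contour.** Define

$$\eta^0_\mu=\eta_*+\frac12\sum_{j\le d}\ell_j(\mu-\mu_*)\,e_j.$$

Here $\eta_*,\mu_*$ vary with $t$, while $e_j,\ell_j$ are fixed at $t_1$. Extend each $e_j$ to be constant outside a small neighborhood of $J$, and extend the test function of $\ell_j$ with compact support. Cut off the coefficients smoothly outside a small interval around $0$. Then $\eta_\mu^0$ is admissible for all $\mu$, by (b).

If (II) fails, there are $t_m\to t_1$ and $\mu_m\to\mu_*(t_1)$ with $E(\mu_m,\eta^0_{\mu_m})<E_*(t_m)$. Their second moments are bounded. Put $\nu_m=\mu_m-\mu_*(t_m)$ and $s_m^2=\int V\,d\mu_m+\|\nu_m\|^2>0$.

Outside any neighborhood of $J$, the integral of $(1+|a|)\,d\mu_m$ is both $o(1)$ and $O(s_m^2)$, hence $o(s_m)$. A subsequence of $\nu_m/s_m$ thus converges weakly to a zero-mass distribution $\nu$ on $J$ with $\|\nu\|\le1$. Linear and quadratic forms with smooth kernels of linear growth pass to this limit.

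The coefficients in $\eta^0_{\mu_m}$ are $o(1)$ and $O(s_m)$. Expanding in them and using (D.1), we obtain

$$0\ge\lim_m\frac{E(\mu_m,\eta^0_{\mu_m})-E_*(t_m)}{s_m^2}=1-\|\nu\|^2+Q_d(\nu)>0.$$

This contradiction proves (II).

## Appendix E A bound on the integral

**Tails.** In (4.2), $r=\frac14{\rm Re}\,g\,(a^2+b^2)+O(1+|a|+|b|)$ and $\partial_mr=O(1+|a|+|b|)$. The total integral is at least $e^{-CN^2}$. The region $\frac1N\sum a_i^2>C'$ therefore has relative weight $O(e^{-N^2})$ for large $C'$, even with the factor $|W|$.

Fix $a_2,\dots,a_N$ with bounded mean square. Varying $a_1$ changes $m$ by $O(1/N)$. Up to a factor independent of $a_1$, the weight is at most $\exp[-\frac N2{\rm Re}\,g\,a_1^2+CN(1+|a_1|)]$. Its integral over $a_1\in[0,1]$ is at least $e^{-CN}$, by Jensen's inequality. Hence all variables can be restricted to a fixed interval $[-L,L]$ with exponentially small relative error. There $|W|$ is bounded.

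**Linear and convex functionals.** Put $C_N=N!\,(2\pi)^N$. For a continuous potential $V$ on $[-L,L]$,

$$\int d^Na\prod_{i<j}(a_i-a_j)^2e^{-N\sum V(a_i)}\le C_N\exp\Big[-N^2\min_\mu\Big({\cal I}(\mu)+\int V\,d\mu\Big)\Big].\tag{E.1}$$

Both sides are covariant under Möbius maps, so we may work on an arc of the unit circle. For real $f\in H^{1/2}$, the Toeplitz determinant obeys

$$D_N(e^f)\le\exp\Big(Nf_0+\sum_{j\ge1}j|f_j|^2\Big).$$

This is the strong Szegő theorem together with the monotonicity of $D_Ne^{-Nf_0}$ in $N$ [15].

Let $\mu_V$ be the equilibrium measure. Then $V-2\int\log|\cdot-z|\,d\mu_V(z)\ge\kappa$ almost everywhere on the arc, where $\kappa=2{\cal I}(\mu_V)+\int V\,d\mu_V$. So $-NV\le f:=-N\kappa-2N\int\log|\cdot-z|\,d\mu_V(z)$. This $f$ has $f_0=-N\kappa$ and $\sum j|f_j|^2=N^2{\cal I}(\mu_V)$, which proves (E.1). Related non-asymptotic inequalities on the sphere are due to Berman [16].

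Now let $\Theta$ be convex and continuous on a closed convex set ${\cal C}$ of measures. On ${\cal C}$, we have $\Theta(\mu)\ge\int V\,d\mu+\min_{\cal C}(\Theta-\int V)$. Apply (E.1) and optimize over $V$ by the minimax theorem. This gives

$$\int_{\mu\in{\cal C}}d^Na\prod_{i<j}(a_i-a_j)^2e^{-N^2\Theta(\mu)}\le C_N\,e^{-N^2\min_{\cal C}({\cal I}+\Theta)}.\tag{E.2}$$

**The functional $R$.** Put $\mu_j=\int T_j(a/L)\,d\mu$, so that ${\cal I}={\rm const}+\sum_{j\ge1}\frac2j\mu_j^2$. Write $R=\sum r_{jl}(m)\mu_j\mu_l$ and $b_j=\sup_m\sum_l|r_{jl}|$. The $b_j$ decrease faster than any power. At fixed $m$, the functional $R+\sum b_j\mu_j^2$ is convex, by diagonal dominance.

Choose $d$ such that $b_j\le1/j$ for $j>d$, and append $\mu_1,\dots,\mu_d$ to $m$. Divide the range of $m$ into cubes of side $N^{-2}$. Their number is polynomial in $N$, and each defines a convex set ${\cal C}$. On ${\cal C}$, freezing $m$ changes $R$ by $O(N^{-2})$ and brings it to the form

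$$\tilde R=\text{(convex)}-\sum_{j>d}b_j\mu_j^2.$$

Let $\mu^0$ minimize ${\cal I}+\tilde R$ on ${\cal C}$. Strong convexity gives

$${\cal I}+\tilde R\ge E_*-O(N^{-2})+\sum_{j>d}\frac1j(\mu_j-\mu^0_j)^2\qquad\text{on }{\cal C}.$$

Insert the identity

$$1=\prod_{j>d}\int\frac{dY_j}{\sqrt{2\pi}}\exp\Big[-\frac12\Big(Y_j-N\sqrt{2b_j}\,(\mu_j-\mu_j^0)\Big)^2\Big].$$

To justify it, first truncate the series for $r$, and then remove the truncation by uniform convergence. For fixed $Y$ the total functional is convex, so (E.2) applies.

Minimizing over each $\mu_j$ leaves the factor $\exp[-Y_j^2/2(1+jb_j)]$. The $Y$-integrals then give $\prod_{j>d}\sqrt{1+jb_j}<\infty$. Each cube thus contributes at most a constant times $C_Ne^{-N^2E_*}$. Summing over the cubes gives the bound used in subsection 4.2, uniformly for $t$ near $t_1$.

## References

[1] A. Kapustin, B. Willett and I. Yaakov, "Exact results for Wilson loops in superconformal Chern-Simons theories with matter," arXiv:0909.4559.

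[2] T. Suyama, "On large N solution of N=3 Chern-Simons-adjoint theories," arXiv:1208.2096.

[3] T. Suyama, "Supersymmetry breaking and planar free energy in Chern-Simons-matter theories," arXiv:1405.7469.

[4] T. Suyama, "Notes on planar resolvents of Chern-Simons-matter matrix models," arXiv:1605.09110.

[5] T. Suyama, "Strong coupling limit of a family of Chern-Simons-matter theories," arXiv:1706.08204.

[6] G. Borot, A. Guionnet and K. K. Kozlowski, "Large-N asymptotic expansion for mean field models with Coulomb gas interaction," arXiv:1312.6664, Theorem 1.1 and section 5.

[7] A. Guionnet, K. Kozlowski and A. Little, "Asymptotic expansion of the partition function for β-ensembles with complex potentials," arXiv:2411.10610.

[8] M. Shcherbina, "Change of variables as a method to study general β-models: bulk universality," J. Math. Phys. 55 (2014) 043504.

[9] A. Alexandru, G. Başar, P. F. Bedaque and N. C. Warrington, "Complex paths around the sign problem," arXiv:2007.05436.

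[10] B. Eynard and C. Kristjansen, "More on the exact solution of the O(n) model on a random lattice and an investigation of the case |n|>2," Nucl. Phys. B466 (1996) 463.

[11] G. Borot, B. Eynard and N. Orantin, "Abstract loop equations, topological recursion and applications," arXiv:1303.5808.

[12] K. Johansson, "On fluctuations of eigenvalues of random Hermitian matrices," Duke Math. J. 91 (1998) 151.

[13] T. Morita and V. Niarchos, "F-theorem, duality and SUSY breaking in one-adjoint Chern-Simons-matter theories," arXiv:1108.4963.

[14] I. Ekeland, "On the variational principle," J. Math. Anal. Appl. 47 (1974) 324.

[15] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1*, AMS (2005), section 2.1 and chapter 6.

[16] R. J. Berman, "Sharp asymptotics for Toeplitz determinants, fluctuations and the Gaussian free field on a Riemann surface," arXiv:1106.4902.
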